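\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\tr}{\operatorname{tr}}

\title{On Hopf's Extension and Upper Bounds for the Drag of a Bluff Body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For every smooth body in $\R^3$, the best drag bound that the background flow method can give is shown to be exponential in the Reynolds number. Thus Hopf's construction of 1941 is optimal. The sharp viscosity-independent substitute is also found: the work done in towing the body grows at most like $t^3$, and this rate is attained by weak solutions of the Euler equations obeying the energy balance. Whether the long-time mean drag of Navier-Stokes flows is bounded uniformly in the viscosity is not decided.
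\end{abstract}

\section{Introduction}
Let a body $K\subset\R^3$ be the closure of a bounded smooth domain with connected complement $\Omega$. We place its centroid at the origin and choose units so that $K$ lies in the unit ball $B(1)$. The flow past $K$ is governed by the system
\begin{equation}\label{nse}
\partial_tu+u\cdot\nabla u-\nu\Delta u=-\nabla p,\qquad \dv u=0\qquad\mbox{in }\Omega,
\end{equation}
with $u=0$ on $\partial K$ and $u\to e$ at infinity. Here, $e$ is a unit vector and $1/\nu\geq1$ is the Reynolds number. Experiments indicate that the mean drag, which in a statistically steady state equals the mean dissipation $\nu\int|\nabla u|^2dx$, stays bounded as $\nu\to0$. No proof of this is known.

The standard tool for such bounds is the background flow method of Hopf \cite{Hopf} and of Doering and Constantin \cite{DC}. Call a divergence free field $a$ a \emph{background} if $a=0$ on $\partial K$, $\nabla a\in L_2(\Omega)$, and $a-e\in L_6(\Omega)$. The energy balance for $v=u-a$ shows that
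$$
Q_a(v)=\int\limits_\Omega\Big(\nu\nabla(a+v):\nabla v+((a+v)\cdot\nabla a)\cdot v\Big)dx
$$
has a non-positive time average. Hence, for any $\alpha>0$, the mean dissipation does not exceed
$$
\mathcal B(a,\alpha)=\sup_v\Big\{\nu\|\nabla(a+v)\|_2^2-\alpha Q_a(v)\Big\},
$$
where $v$ runs over the set $C^\infty_{0,\sigma}(\Omega)$ of smooth compactly supported divergence free fields. This number can be finite only if $a$ satisfies Leray's inequality, also known as the spectral constraint:
\begin{equation}\label{leray}
-\int\limits_\Omega(v\cdot\nabla a)\cdot v\,dx\leq\nu\int\limits_\Omega|\nabla v|^2dx\qquad\mbox{for all }v\in C^\infty_{0,\sigma}(\Omega).
\end{equation}
The same inequality underlies a priori estimates in bounded domains. Two classical constructions are available, see \cite{Hopf}, \cite{Galdi} for the first and \cite{DC}, \cite{MW}, \cite{Wang} for the second.

\begin{theorem}\label{known}
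Let $0<\nu\leq1$.

(i) There is a smooth background $a$, equal to $e$ outside $B(2)$, which satisfies (\ref{leray}) with $\nu/4$ in place of $\nu$ and for which $\|a\|_{C^1}\leq\exp(C/\nu)$. In a bounded smooth domain, any smooth boundary datum with zero flux through each boundary component has a divergence free extension with these two properties.

(ii) In a bounded smooth domain, any smooth tangential boundary datum has a divergence free extension satisfying (\ref{leray}) and $\nu\|\nabla a\|^2_2\leq C$.
\end{theorem}

Part (ii) is the source of the viscosity-independent bounds for shear flows. Kumar and Garaud \cite{KG} obtained such a bound for one exterior flow, the flow past a plate of zero thickness parallel to the stream. For a body of positive volume, the best estimate known to us is the exponential one coming from part (i). Our first aim is to decide whether a better background exists. The answer is negative for every shape.

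\begin{theorem}\label{main1}
There is $c=c(K)>0$ such that, for $0<\nu\leq1$, any background satisfying (\ref{leray}) obeys
\begin{equation}\label{expo}
\|\nabla a\|_2\geq c\exp(c/\nu).
\end{equation}
\end{theorem}

\begin{cor}\label{cor}
There are positive constants $c$ and $C$, depending only on $K$, such that
$$
c\exp(c/\nu)\leq\inf_{a,\alpha}\mathcal B(a,\alpha)\leq C\exp(C/\nu),\qquad 0<\nu\leq1.
$$
\end{cor}

In bounded domains, we can say exactly which data carry this cost. By a rigid motion we mean a field $\rho(x)=\rho_0+\rho_1\times x$.

\begin{theorem}\label{main2}
Let $\Omega\subset\R^3$ be a bounded smooth domain and let $a_*$ be a smooth field on $\partial\Omega$. Assume that the normal component of $a_*$ is not that of a rigid motion. Then, for $0<\nu\leq1$, any divergence free extension $a\in W^{1,2}(\Omega)$ of $a_*$ satisfying (\ref{leray}) obeys (\ref{expo}) with $c=c(\Omega,a_*)>0$.
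\end{theorem}

\begin{remark}
The assumption is necessary. If $a_*-\rho$ is tangential, one can add $\rho$ to the extension of Theorem \ref{known}(ii) without affecting (\ref{leray}). So the least value of $\nu\|\nabla a\|_2^2$ is either bounded or at least exponentially large.
\end{remark}

Our second aim is to find what can be said about (\ref{nse}) uniformly in $\nu$. Fix $\zeta\in C_0^\infty(B(2))$ with $\zeta=1$ in $B(1)$. For $L\geq2$, let
$$
b_L(x)=\tfrac12\rot\big(\zeta(x/L)\,e\times x\big),
$$
so that $b_L=e$ in $B(L)$. The kinetic energy in the frame of the distant fluid and the work done against the drag are
$$
E(t)=\frac12\int\limits_\Omega|u(x,t)-e|^2dx,
$$
\begin{equation}\label{work}
W(t)=\int\limits_\Omega(u(x,0)-u(x,t))\cdot b_L\,dx+\int\limits_0^t\int\limits_\Omega(u\otimes u-\nu\nabla u):\nabla b_L\,dxds.
\end{equation}
For smooth flows, $W'$ is the component along $e$ of the force exerted on $K$.

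Let $0\leq\nu\leq1$ and extend $u$ by zero to $K$. We call $u$ an \emph{admissible solution} if:
\begin{itemize}
\item $\dv u=0$ in $\R^3$, $u-e$ is weakly continuous on $[0,\infty[$ with values in $L_2$, and $\nu\nabla u\in L_2(\R^3\times]0,T[)$ for all $T$;
\item (\ref{nse}) holds weakly against test fields from $C^\infty_{0,\sigma}(\Omega)$;
\item for all $t\geq0$,
\begin{equation}\label{energy}
E(t)+\nu\int\limits_0^t\int\limits_\Omega|\nabla u|^2dxds\leq E(0)+W(t).
\end{equation}
\end{itemize}
Since $b_L-b_{L'}\in C^\infty_{0,\sigma}(\Omega)$, the work does not depend on $L$. For $\nu>0$, Leray-Hopf solutions are admissible, see Subsection \ref{secwork}.

\begin{theorem}\label{main3}
There is an absolute constant $C$ such that any admissible solution with $0\leq\nu\leq1$ satisfies
$$
|W(t)|\leq E(0)+C(1+t)^3,\qquad t\geq0.
$$
\end{theorem}

\begin{theorem}\label{main4}
For any body $K$ and $\nu=0$, there are $\varepsilon>0$, $L_1>0$, and an admissible solution such that
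$$
W(t)=2\pi\big((L_1+\varepsilon t)^3-L_1^3\big)
$$
and (\ref{energy}) is an equality for almost every $t$. This solution exerts only normal forces on the body.
\end{theorem}

\begin{remark}
By Theorem \ref{main4}, the exponent $3$ is sharp in the class of Theorem \ref{main3}, and the mean drag of an admissible inviscid flow can be infinite. We do not know whether this flow is a limit of Navier-Stokes flows. Likewise, Corollary \ref{cor} concerns the background method and produces no viscous flow with large drag. The boundedness of the mean drag as $\nu\to0$, with the time average taken first, remains open.
\end{remark}

Let us indicate the closest earlier work. Takeshita \cite{Tak} showed that extensions satisfying (\ref{leray}) for small $\nu$ may fail to exist when the fluxes through the boundary components are not zero. Kumar \cite{Kumar} discussed related limitations of the background method. In the setting of Theorem \ref{main1} the extensions do exist, and the question is their size. Lemma \ref{key} below is in the spirit of the form boundedness criteria of Maz'ya and Verbitsky \cite{MV}, though here the inequality is one-sided and the test fields are divergence free.

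Viscosity-independent estimates with a Gronwall factor, exponential in time, are well known, see for example \cite{Kato} and \cite{VY}. The proof of Theorem \ref{main3} is elementary. Its device, a cut-off radius depending on the time horizon, appears in the theory of infinite energy solutions \cite{Zelik}. Theorem \ref{main4} rests on Hill's vortex \cite{Hill} and on the convex integration theory of De Lellis and Sz\'ekelyhidi \cite{DLS}.

\section{Proofs of the Main Results}
We write $Da$ for the symmetric part of $\nabla a$ and $(\dv\sigma)_i=\partial_j\sigma_{ij}$. The distance to the boundary of the domain under consideration is $d$, and $n=\nabla d$ is the normal pointing into that domain.

\subsection{A Local Estimate for the Strain}
For $\tau(x)=\int\widehat\tau(\xi)\exp(i\xi\cdot x)\,d\xi$ and $r>0$, let
$$
[\tau]_r=\int\limits_{\R^3}|\widehat\tau(\xi)|(1+r|\xi|)^2d\xi.
$$
Then $|\tau|\leq[\tau]_r$. If $\tau\in C^6(\R^3)$ vanishes outside a ball of radius $r$, integration by parts gives
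\begin{equation}\label{wiener}
[\tau]_r\leq C\max_{0\leq j\leq6}r^j\|\nabla^j\tau\|_\infty.
\end{equation}

\begin{lemma}\label{key}
Let $\Omega\subset\R^3$ be open, and let $a$ be a divergence free field with $\nabla a\in L_2(\Omega)$ satisfying (\ref{leray}). If $B(x_0,2r)\subset\Omega$ and a matrix field $\tau$ vanishes outside $B(x_0,r)$, then
$$
\Big|\int\tau:Da\,dx\Big|\leq C\nu r[\tau]_r
$$
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix $R>0$. Let $N$ be the least number such that $|\int\tau:Da\,dx|\leq Nr[\tau]_r$ for all balls and fields as in the statement with $r\leq R$. By the H\"older inequality, $N\leq CR^{1/2}\|\nabla a\|_2<\infty$. We shall show that $N\leq C\nu$.

Fix such a ball. Let $\chi$ be a rescaled standard cut-off function, equal to one in $B(x_0,r)$ and supported in $B(x_0,3r/2)$. Given $\xi\in\R^3$, $\beta\in\R$, and $\Lambda\geq1$, set
$$
\varphi=\chi\cos(\tfrac12\xi\cdot x+\beta),\qquad m=1+r|\xi|,\qquad k=\Lambda m/r.
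$$
Any unit vector $l$ can be written as $l=l_1\times l_2$ with orthonormal $l_1,l_2$. Consider the complex field
$$
v=\frac1k\rot\big(\varphi\exp(ikl_1\cdot x)\,l_2\big)=\Big(i\varphi l+\frac1k\nabla\varphi\times l_2\Big)\exp(ikl_1\cdot x).
$$
Its real and imaginary parts $v'$ and $v''$ belong to $C^\infty_{0,\sigma}(\Omega)$, and
$$
v'\otimes v'+v''\otimes v''=\varphi^2\,l\otimes l+\tau_1,\qquad\tau_1=\frac1{k^2}(\nabla\varphi\times l_2)\otimes(\nabla\varphi\times l_2).
$$
Since $|\nabla^j\varphi|\leq Ck^j$ for $j\leq2$, we have $\int|\nabla v|^2dx\leq Ck^2r^3$. Adding the inequalities (\ref{leray}) for $v'$ and $v''$, we find
\begin{equation}\label{oneside}
l\cdot Ml\geq-C\nu\Lambda^2m^2r-\Big|\int\tau_1:Da\,dx\Big|,\qquad M=\int\varphi^2Da\,dx.
\end{equation}

To estimate the last term, cover $\overline B(x_0,3r/2)$ by a fixed number of balls of radius $r/4$ centred in it. Their doubles lie in $\Omega$. Let $\psi_j$ be a subordinate partition of unity, obtained by rescaling a fixed one. Each $\psi_j\tau_1$ is a sum of a bounded number of terms
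$$
A\,g\Big(\frac{x-x_0}r\Big)\exp(i\lambda\xi\cdot x),\qquad\lambda\in\{-1,0,1\},
$$
where $A$ is a constant matrix with $|A|\leq C\Lambda^{-2}$ and $g$ belongs to a fixed finite subset of $C_0^\infty(\R^3)$. Therefore $[\psi_j\tau_1]_{r/4}\leq C\Lambda^{-2}m^2$, and the definition of $N$ gives
$$
\Big|\int\tau_1:Da\,dx\Big|\leq CN\Lambda^{-2}m^2r.
$$

So (\ref{oneside}) bounds all the eigenvalues of the symmetric matrix $M$ from below. Since $\dv a=0$, their sum is zero, and hence
$$
|M|\leq C(\nu\Lambda^2+N\Lambda^{-2})m^2r.
$$
The difference of the functions $\varphi^2$ corresponding to $\beta$ and $\beta+\pi/2$ is $\chi^2\cos(\xi\cdot x+2\beta)$. As $\beta$ is arbitrary,
$$
\Big|\int\chi^2\exp(i\xi\cdot x)Da\,dx\Big|\leq C(\nu\Lambda^2+N\Lambda^{-2})(1+r|\xi|)^2r.
$$
We multiply by $\widehat\tau(\xi)$, integrate in $\xi$, and use $\tau=\chi^2\tau$. This yields $N\leq C(\nu\Lambda^2+N\Lambda^{-2})$. For a large absolute $\Lambda$, the last term is absorbed, so $N\leq C\nu$ independently of $R$.
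\end{proof}

\begin{lemma}\label{summation}
Let $\Omega$ be a smooth bounded or exterior domain. Assume that a symmetric field $\sigma\in C^6(\overline\Omega)$ vanishes on $\partial\Omega$ and that $|\nabla^j\sigma|\leq C(1+|x|)^{-2-j}$ for $j\leq6$. If $a$ is as in Lemma \ref{key}, $0<\nu\leq1$, and
\begin{equation}\label{pairing}
\int\limits_\Omega\sigma:Da\,dx=1,
\end{equation}
then (\ref{expo}) holds with $c=c(\Omega,\sigma)>0$.
\end{lemma}

\begin{proof}
Take a Whitney covering of $\Omega$ by balls $B(x_i,r_i)$ of bounded overlap with $r_i=d(x_i)/4$, and a subordinate partition of unity with $|\nabla^j\chi_i|\leq Cr_i^{-j}$. Near the boundary, $|\sigma|\leq Cd$. So (\ref{wiener}) and Lemma \ref{key} give
$$
\Big|\int\chi_i\sigma:Da\,dx\Big|\leq C\nu\min\{r_i^2,r_i^{-1}\}.
$$
The number of balls with $r<r_i\leq2r$ is at most $Cr^{-2}$ if $r\leq1$, and at most $C$ if $r\geq1$. Thus, for $0<\delta\leq1$, the balls with $r_i\geq\delta$ contribute at most $C\nu\log(2/\delta)$ to (\ref{pairing}). The other balls lie in the layer $\{d<5\delta\}$, over which the $L_2$-norm of $\sigma$ is at most $C\delta^{3/2}$. Therefore
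$$
1\leq C_1\nu\log(2/\delta)+C_1\delta^{3/2}\|\nabla a\|_2.
$$
For small $\nu$, we take $\delta=2\exp(-1/(2C_1\nu))$ and obtain (\ref{expo}). For the remaining $\nu$, it suffices to note that $1\leq\|\sigma\|_2\|\nabla a\|_2$.
\end{proof}

\subsection{Auxiliary Stress Fields}
We use Bogovskii's theorem, see \cite[Section III.3]{Galdi}. In a bounded smooth domain $\mathcal D$, the divergence has a bounded linear right inverse from the mean zero functions of $W^{m,4}_0(\mathcal D)$ to $W_0^{m+1,4}(\mathcal D)$, $m\geq0$. The following symmetric version is obtained from it by Belinfante's classical symmetrisation.

\begin{lemma}\label{symdiv}
Let $\mathcal D$ be a bounded smooth domain, and let $\int_{\mathcal D}f\cdot\rho\,dx=0$ for all rigid motions $\rho$.

(i) If $f\in W_0^{m,4}(\mathcal D)$, then $f=\dv\sigma$ for a symmetric $\sigma\in W_0^{m+1,4}(\mathcal D)$ depending linearly and continuously on $f$.

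(ii) If $f\in C^\infty(\overline{\mathcal D})$, then $f=\dv\sigma$ for a symmetric $\sigma\in C^6(\overline{\mathcal D})$ vanishing on $\partial\mathcal D$. If $f$ vanishes near a component of $\partial\mathcal D$, then the derivatives of $\sigma$ up to order six vanish on that component.
\end{lemma}

\begin{proof}
(i) Solve $\partial_jA_{ij}=f_i$ in $W_0^{m+1,4}$. Then
$$
\int(A_{ij}-A_{ji})dx=\int(x_if_j-x_jf_i)dx=0.
$$
So we can solve $\partial_kB_{ijk}=A_{ij}-A_{ji}$ in $W_0^{m+2,4}$ with $B_{ijk}=-B_{jik}$. The field $H_{ijk}=\frac12(B_{ijk}-B_{ikj}-B_{jki})$ is antisymmetric in $j,k$, and $H_{ijk}-H_{jik}=B_{ijk}$. Hence $\sigma_{ij}=A_{ij}-\partial_kH_{ijk}$ is symmetric and has divergence $f$.

(ii) Near $\partial\mathcal D$, let $\mathcal M(g)=g\otimes n+n\otimes g-(g\cdot n)\,n\otimes n$, so that $\mathcal M(g)n=g$. Define
$$
g_0=f,\qquad g_{j+1}=-\frac{\dv\mathcal M(g_j)}{j+1},\qquad\sigma^0=\sum_{j=0}^5\frac{d^{j+1}}{j+1}\mathcal M(g_j).
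$$
Then $\dv\sigma^0=f-d^6g_6$. After $\sigma^0$ is cut off away from the boundary, $f-\dv\sigma^0$ belongs to $W_0^{6,4}(\mathcal D)$ and is orthogonal to rigid motions. It remains to apply (i) and the embedding $W^{7,4}\subset C^6$.
\end{proof}

We now return to the exterior of $K$. The field
$$
\Sigma(x)=\frac3{4\pi}\,\frac{(e\cdot x)\,x\otimes x}{|x|^5}
$$
is divergence free for $x\neq0$. For any $r>0$ and any rigid motion $\rho$,
\begin{equation}\label{flux}
\int\limits_{\partial B(r)}\rho\cdot\Sigma\frac x{|x|}\,dS=e\cdot\rho(0).
\end{equation}
Fix a smooth radial function $\eta$, equal to zero in $B(2)$ and to one outside $B(3)$. Let
$$
q_K=(1-\eta)\frac{e\cdot x}{|K|},\qquad f=-\dv(\eta\Sigma)-\nabla q_K.
$$
Since the centroid of $K$ is the origin,
$$
\int\limits_\Omega\nabla q_K\cdot\rho\,dx=-\int\limits_K\nabla q_K\cdot\rho\,dx=-e\cdot\rho(0).
$$
Together with (\ref{flux}), this shows that $f$ is orthogonal to rigid motions in $\Omega\cap B(4)$. Also, $f=0$ for $|x|\geq3$. We extend the field given by Lemma \ref{symdiv}(ii) by zero and add $\eta\Sigma$ to it. The result is a symmetric field $\sigma_K\in C^6(\overline\Omega)$ such that
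\begin{equation}\label{sigmaK}
\begin{gathered}
\dv\sigma_K+\nabla q_K=0\ \mbox{ in }\Omega,\qquad\sigma_K=0\ \mbox{ on }\partial K,\qquad\int\limits_{\partial K}q_Kn\,dS=e,\\
\sigma_K=\Sigma\ \mbox{ and }\ q_K=0\ \mbox{ for }|x|\geq4.
\end{gathered}
\end{equation}
This is where the positive volume of $K$ is used. On a plate parallel to $e$, a pressure can exert no force along $e$.

\subsection{Proof of Theorems \ref{main1} and \ref{main2}}
Let $a$ be a background. Using $\dv a=0$ and (\ref{sigmaK}), we find
$$
\int\limits_\Omega\sigma_K:Da\,dx=\int\limits_\Omega(\sigma_K+q_KI):\nabla(a-e)\,dx=\int\limits_{\partial K}q_K\,n\cdot e\,dS=1.
$$
The integration by parts is legitimate, since a cut-off at radius $R$ produces an error of at most $CR^{-1/2}\|a-e\|_6$. Theorem \ref{main1} now follows from Lemma \ref{summation}.

In the setting of Theorem \ref{main2}, the function $a_*\cdot n$ does not lie in the finite dimensional space of the functions $\rho\cdot n$. Hence there is $q\in C^\infty(\overline\Omega)$ with
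$$
\int\limits_{\partial\Omega}q\,\rho\cdot n\,dS=0\ \mbox{ for all rigid motions }\rho,\qquad\int\limits_{\partial\Omega}q\,a_*\cdot n\,dS=-1.
$$
By the first condition, Lemma \ref{symdiv}(ii) applies to $f=-\nabla q$. For the resulting $\sigma$,
$$
\int\limits_\Omega\sigma:Da\,dx=\int\limits_\Omega\nabla q\cdot a\,dx=-\int\limits_{\partial\Omega}q\,a_*\cdot n\,dS=1,
$$
and Lemma \ref{summation} applies again. \qed

\subsection{Proof of Corollary \ref{cor}}
Suppose that $\mathcal B(a,\alpha)<\infty$. Then the part of the maximised expression that is quadratic in $v$ is non-positive:
$$
(1-\alpha)\nu\|\nabla v\|_2^2-\alpha\int\limits_\Omega(v\cdot\nabla a)\cdot v\,dx\leq0.
$$
This implies (\ref{leray}). Taking $v=0$ gives $\mathcal B(a,\alpha)\geq\nu\|\nabla a\|_2^2$, and the lower bound follows from Theorem \ref{main1}.

For the upper bound, take $a$ from Theorem \ref{known}(i) and $\alpha=2$. By the Sobolev inequality, the maximised expression is at most
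$$
\nu\|\nabla a\|_2^2-\frac\nu2\|\nabla v\|_2^2+C\|a\cdot\nabla a\|_{6/5}\|\nabla v\|_2\leq\nu\|\nabla a\|_2^2+\frac C\nu\|a\cdot\nabla a\|_{6/5}^2,
$$
which does not exceed $C\exp(C/\nu)$. \qed

\subsection{Proof of Theorem \ref{main3}}\label{secwork}
We first check that Leray-Hopf solutions are admissible. With $a=e-b_2$ and $v=u-a$, their energy inequality reads
$$
\frac12\|v(t)\|_2^2+\int\limits_0^tQ_a(v)\,ds\leq\frac12\|v(0)\|_2^2.
$$
Since $\dv u=0$ in $\R^3$ and $|a|^2-1$ has compact support, $\int u\cdot\nabla|a|^2dx=0$. Hence
$$
Q_a(v)=\nu\|\nabla u\|_2^2-\int\limits_\Omega(u\otimes u-\nu\nabla u):\nabla b_2\,dx.
$$
Also, $\frac12\|v\|_2^2=E+\int_\Omega u\cdot b_2\,dx+{\rm const}$. So the above inequality is exactly (\ref{energy}).

Now let $u$ be any admissible solution. Fix $t$, and let $w=u-e$ and $E_*=\sup_{s\leq t}E(s)$. By weak continuity, $E_*<\infty$. Scaling gives
$$
\|b_L\|_2\leq CL^{3/2},\qquad\|\nabla b_L\|_\infty\leq CL^{-1},\qquad\|\nabla b_L\|_2+\|\Delta b_L\|_2\leq CL^{1/2}.
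$$
The field $\nabla b_L$ has compact support in $\Omega$ and zero mean, so
$$
\int\limits_\Omega(u\otimes u-\nu\nabla u):\nabla b_L\,dx=\int\limits_\Omega\Big((w\otimes w+e\otimes w+w\otimes e):\nabla b_L+\nu w\cdot\Delta b_L\Big)dx.
$$
Consequently, for $s\leq t$ and every $L\geq2$,
$$
|W(s)|\leq C_0\Big(E_*^{1/2}L^{3/2}+\frac tLE_*+tE_*^{1/2}L^{1/2}\Big)
$$
with an absolute constant $C_0\geq1$. We choose $L=4C_0(1+t)$. The Young inequality gives
$$
|W(s)|\leq\tfrac12E_*+4C_0^2L^3.
$$
By (\ref{energy}), $E_*\leq2E(0)+8C_0^2L^3$. Hence $|W(t)|\leq E(0)+8C_0^2L^3$. \qed

\subsection{Proof of Theorem \ref{main4}}
We need the subsolution criterion of De Lellis and Sz\'ekelyhidi \cite{DLS}, see also \cite{Sz} and \cite{BSW}. Its proof adds to a subsolution oscillations that are compactly supported in the set where the subsolution is strict. We state it in this local form.

\begin{lemma}\label{hprinciple}
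Let $\mathcal O\subset\R^3\times\R$ be bounded and open. Let a vector field $\overline u$ and a positive definite symmetric field $R$ be continuous on $\overline{\mathcal O}$ and satisfy
$$
\partial_t\overline u+\dv(\overline u\otimes\overline u+R)+\nabla\overline p=0,\qquad\dv\overline u=0
$$
in $\mathcal O$ for some $\overline p$. Then there is a bounded measurable field $w$, vanishing outside $\mathcal O$, such that
$$
Z=1_{\mathcal O}\big((\overline u+w)\otimes(\overline u+w)-\overline u\otimes\overline u-R\big)
$$
is trace free almost everywhere, and $\dv w=0$, $\partial_tw+\dv Z=0$ in $\R^3\times\R$ in the sense of distributions.
\end{lemma}

Our mean flow is a slowly expanding Hill vortex that encloses the body. The energy of this vortex is only $5/7$ of the work needed to supply its impulse. The surplus pays for the oscillations.

\emph{Step 1: Hill's vortex.} Let
$$
V(y)=\tfrac12\rot\big(\phi(|y|)\,e\times y\big),\qquad\phi(s)=\begin{cases}\frac32(s^2-1),&s\leq1,\\1-s^{-3},&s\geq1.\end{cases}
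$$
This field is even and Lipschitz, and it solves $\dv(V\otimes V)+\nabla P=0$ with a bounded Lipschitz pressure $P$, see \cite{Hill}. For $|y|>1$, we have $V=e+\nabla h$ with $h=e\cdot y/(2|y|^3)$. Direct integration gives
$$
\int\limits_{B(r)}V\,dy=\phi(r)|B(r)|\,e,\qquad\int\limits_{B(1)}|V|^2dy=\frac{6\pi}7,\qquad\int\limits_{|y|>1}|\nabla h|^2dy=\frac{2\pi}3.
$$
Hence
\begin{equation}\label{hill}
\frac12\int\limits_{\R^3}|V-e|^2dy=\frac{3\pi}7+\frac{2\pi}3+\frac\pi3=\frac{10\pi}7.
\end{equation}

\emph{Step 2: expansion.} Let $\theta$ be a smooth radial function, equal to zero in $B(1)$ and to one outside $B(2)$. Since $\nabla h$ is homogeneous of degree $-3$, the bounded even field
$$
G=-y\cdot\nabla V-3\nabla(\theta h)
$$
vanishes outside $B(2)$. The mean of $\nabla h$ over any sphere centred at the origin is zero, so
$$
\int G\,dy=3\int\limits_{B(2)}(V-e)\,dy-3\int\limits_{\partial B(2)}h\frac y{|y|}\,dS=-4\pi e-2\pi e=-6\pi e.
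$$
By evenness, $\int y\times G\,dy=0$. In view of (\ref{flux}) and Lemma \ref{symdiv}(i), there is a symmetric $S\in W_0^{1,4}(B(2))$ with
$$
\dv S=-G-6\pi\dv(\theta\Sigma).
$$
Extended by zero, $S$ is continuous in $\R^3$.

Let $L=L_0+\varepsilon t$, where $L_0\geq5$ and $0<\varepsilon\leq1$ are chosen below. Put $y=x/L$ and $U(x,t)=V(y)$. Then $\partial_tU=\varepsilon L^{-1}(G+3\nabla(\theta h))(y)$. Therefore, for $x\neq0$,
\begin{equation}\label{outer}
\partial_tU+\dv\Big(U\otimes U+\varepsilon\big(S-6\pi(1-\theta)\Sigma\big)(y)\Big)+\nabla\Big((P-3\varepsilon\theta h)(y)\Big)=0,
\end{equation}
where $\dv$ and $\nabla$ act in $x$. In the ball $B(L)$, where $\theta(y)=0$, we also have
\begin{equation}\label{inner}
\partial_tU+\dv\big(U\otimes U+\varepsilon S(y)+P(y)I\big)=0.
\end{equation}

\emph{Step 3: insertion of the body.} Define
$$
\overline u=\tfrac12\rot\big(\eta(x)\phi(|x|/L)\,e\times x\big).
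$$
It is zero in $B(2)$ and equals $U$ outside $B(3)$. In $B(L)$, let
$$
f=\partial_t\overline u+\dv\Big(\overline u\otimes\overline u+\eta(x)\big(\varepsilon S(y)+P(y)I\big)\Big).
$$
By (\ref{inner}), $f$ is supported in $\{2\leq|x|\leq3\}$. It is continuous and bounded uniformly in $t$, $\varepsilon$, and $L_0$.

Subtracting (\ref{inner}), we see that $f$ is the sum of $\partial_t(\overline u-U)$ and the divergence of a compactly supported symmetric field. The difference $\overline u-U$ is the curl of a compactly supported odd field. So both terms are orthogonal to rigid motions. Lemma \ref{symdiv}(i), applied in the annulus, gives a symmetric field $\sigma_1$ with $\dv\sigma_1=-f$. It is supported in the closed annulus, continuous in $(x,t)$, and uniformly bounded. Set
\begin{align*}
\sigma&=\varepsilon\eta(x)S(y)+\sigma_1-6\pi\varepsilon L^2(1-\theta(y))\,\sigma_K(x),\\
q&=\eta(x)P(y)-3\varepsilon(\theta h)(y)-6\pi\varepsilon L^2q_K(x).
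\end{align*}
Then
\begin{equation}\label{sub}
\partial_t\overline u+\dv(\overline u\otimes\overline u+\sigma)+\nabla q=0\qquad\mbox{in }\Omega\times]0,\infty[.
\end{equation}
For $|x|<L$, this follows from (\ref{sigmaK}) and the choice of $\sigma_1$. For $|x|>4$, it is (\ref{outer}), because $\Sigma(y)=L^2\Sigma(x)$. The field $\sigma$ is continuous, and it vanishes on $\partial K$ and for $|x|\geq2L$. Since $|\sigma_K|\leq C(1+|x|)^{-2}$,
\begin{equation}\label{small}
\int\limits_\Omega|\sigma|\,dx\leq C(\varepsilon L^3+1),\qquad C=C(K).
\end{equation}

\emph{Step 4: the energy.} By (\ref{hill}) and (\ref{small}),
$$
\frac12\int\limits_\Omega\big(|\overline u-e|^2+\tr\sigma+3|\sigma|\big)dx\leq\Big(\frac{10\pi}7+C\varepsilon\Big)L^3+C.
$$
We fix $\varepsilon$ so small and $L_0$ so large that the right hand side is less than $2\pi L^3$ for all $t\geq0$. Let
$$
\mathcal O=\{(x,t):\ x\in\Omega,\ |x|<2L,\ t>0\},\qquad R=\sigma+(|\sigma|+\mu(t))I,
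$$
where $\mu(t)$ is determined by
\begin{equation}\label{mu}
\frac12\int\limits_\Omega|\overline u-e|^2dx+\frac12\int\limits_{\Omega\cap B(2L)}\tr R\,dx=2\pi L^3.
\end{equation}
The function $\mu$ is continuous and positive, so $R$ is positive definite.

We apply Lemma \ref{hprinciple}, with $\overline p=q-|\sigma|-\mu$, in each of the sets $\mathcal O\cap\{j<t<j+1\}$, $j=0,1,\dots$. Let $w$ and $Z$ be the sums of the resulting fields, and let $u=\overline u+w$. For almost every $t$, the field $w$ is divergence free with compact support, so $\int w\,dx=0$. Moreover, $|u|^2=|\overline u|^2+\tr R$ in $\mathcal O$. Thus (\ref{mu}) gives
\begin{equation}\label{E}
E(t)=2\pi L^3\qquad\mbox{for almost every }t.
\end{equation}

\emph{Step 5: the work.} The field $u\otimes u$ differs from $\overline u\otimes\overline u+\sigma+Z$ by a scalar function times $I$. On $\partial K$, we have $\overline u=0$, $\sigma=0$, and $q=-6\pi\varepsilon L^2q_K$. So (\ref{sub}) and the equation for $w$ imply that, for every $\Phi\in C^\infty_{0,\sigma}(\R^3)$,
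\begin{equation}\label{weak}
-\frac d{dt}\int\limits_\Omega u\cdot\Phi\,dx+\int\limits_\Omega u\otimes u:\nabla\Phi\,dx=6\pi\varepsilon L^2\int\limits_{\partial K}q_K\,n\cdot\Phi\,dS
\end{equation}
in the sense of distributions in $t$. Hence $u$ is a weak solution of the Euler equations, and the force on the body is normal to its surface. By (\ref{E}) and (\ref{weak}), $u-e$ becomes weakly continuous in $L_2$ after a change on a null set of times.

Taking $\Phi=b_2$ in (\ref{weak}) and using (\ref{sigmaK}), we obtain
$$
W'=6\pi\varepsilon L^2=(2\pi L^3)'.
$$
Finally, we move the origin of time to an instant $t_1>0$ at which (\ref{E}) holds and set $L_1=L_0+\varepsilon t_1$. Then $W$ has the required form, and $E(t)=E(0)+W(t)$ for almost every $t$. By weak lower semicontinuity, (\ref{energy}) holds for every $t$. \qed

\end{document}
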